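# A short proof of well-posedness and asymptotic limits for the Cahn–Hilliard equation with reaction rate dependent dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knopf, Lam, Liu and Metzger proved that the Cahn–Hilliard equation with reaction rate dependent dynamic boundary conditions is well-posed. They also proved that its solutions converge, with rates, to those of the Liu–Wu model and of the Goldstein–Miranville–Schimperna model. We give a short proof of these theorems. Only the phase-field is discretised, and the chemical potentials are chosen to minimise the dissipation. Existence for all three models then follows from one ordinary differential equation and the Arzelà–Ascoli theorem. One monotonicity inequality yields uniqueness, strong solutions and both limits. The convergence rates are obtained for all initial data of finite energy on Lipschitz domains.

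## 1 Introduction

The Cahn–Hilliard equation [2] describes the separation of a binary mixture in a container $\Omega$. When the mixture interacts with the wall $\Gamma=\partial\Omega$, the free energy of the phase-field $u$ has a bulk part and a surface part:

$$E(u)=\int_\Omega \tfrac12|\nabla u|^2+F(u)\,dx+\int_\Gamma \tfrac\kappa2|\nabla_\Gamma u|^2+G(u)\,d\Gamma .$$

Knopf, Lam, Liu and Metzger [6] proposed the following system for $u$ and the chemical potentials $\mu$ and $\theta$:

$$\begin{aligned}
&\partial_tu=\Delta\mu, &&\mu=-\Delta u+F'(u) &&\text{in }Q_T:=\Omega\times(0,T),\\
&\partial_tu=\Delta_\Gamma\theta-\beta\partial_{\mathbf n}\mu, &&\theta=-\kappa\Delta_\Gamma u+G'(u)+\partial_{\mathbf n}u &&\text{on }\Sigma_T:=\Gamma\times(0,T),\\
&L\partial_{\mathbf n}\mu=\beta\theta-\mu && &&\text{on }\Sigma_T,
\end{aligned}\tag{1.1}$$

with $u(0)=u_0$. As in their analysis, the mobilities and interface parameters are normalised to one.

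**The GMS model and the LW model.** The number $1/L$ is a reaction rate. For $L=0$ the coupling condition becomes $\mu=\beta\theta$, which gives the model of Goldstein, Miranville and Schimperna [5]. For $L=\infty$ it is read as $\partial_{\mathbf n}\mu=0$, which gives the model of Liu and Wu [9].

The main theorem of [6] is the weak well-posedness of (1.1), Theorem 3.1 there. It is complemented by strong well-posedness (Theorem 3.2) and by the limits $L\to\infty$ and $L\to0$ (Theorems 4.1 and 4.2). We prove all four and keep their numbers. The numerical part of [6] is not considered.

**Earlier proofs.** The surface phase-field is the trace of the bulk phase-field, whereas $\theta$ is not in general the trace of $\mu$. The two equations of the weak formulation therefore have different test spaces. Both [9] and [8] note that the usual Galerkin method is unavailable. The following approaches have been used instead.

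- The proof in [6] follows Garcke and Knopf [4]. It uses minimising movements under a mass constraint, in a dual metric defined by a bulk-surface elliptic system [7]. The chemical potentials are then reconstructed with Lagrange multipliers.
- Knopf and Stange [8] relax the trace relation to a Robin condition, apply a Galerkin method, and remove the relaxation in a second limit. They assume $\kappa>0$ and restrict the growth of $F$, but admit convection and variable mobilities.
- Lv and Wu [10], following Colli and Fukao [3], combine viscous and Yosida regularisations with the theory of doubly nonlinear inclusions. This also covers singular potentials, which we do not treat.

The rates in [6] are derived using strong solutions. They are stated for $C^3$ domains, $H^3$ initial data and a restricted class of potentials.

**The present approach.** We restrict $u$ to a finite-dimensional space but leave $(\mu,\theta)$ in its full space. The equation for $(\mu,\theta)$ then prescribes finitely many moments, and we select the pair of least dissipation having these moments. With this choice the mass balance holds exactly, for all test functions, and so does the energy identity. There is only one passage to the limit. No dual metric, mass constraint, time interpolation or regularisation is needed, and the argument is the same for every $L\in[0,\infty]$ and $\kappa\ge0$. The asymptotic limits follow by comparing weak solutions directly. Apart from basic functional analysis and Sobolev space theory, we quote only the scalar elliptic estimates in (P3) below. Existence and uniqueness do not use them.

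Several ingredients are borrowed. The scheme is a mixed form of the gradient flow in [6], and its linear algebra is familiar from saddle point problems [1]. Metzger [13] expresses the chemical potentials through the phase-field in a finite element scheme. Integrating the mass balance in time and interpolating with $H^{-1}(\Omega)$ are taken from [6, Section 4], which refers to [5] for the latter. Difference quotients are used for strong solutions in [3, 6]. For a nonlocal model, Lv and Wu [11, Section 4.3] also estimate the error as $L\to0$ by working in the test space of the limit problem.

**Structure of this paper.** Section 2 fixes the setting. Section 3 treats weak and strong well-posedness, and Section 4 the two limits. Two elementary lemmas are proved in the Appendix.

## 2 Notation and preliminaries

**Notation.** Let $\mathcal H^s:=H^s(\Omega)\times H^s(\Gamma)$, with elements $w=(w_\Omega,w_\Gamma)$. The space $\mathcal L^2:=\mathcal H^0$ has inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write $\|\cdot\|_\Omega$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(\Omega)$ and $L^2(\Gamma)$, and $H^{-1}(\Omega):=H^1_0(\Omega)'$. A phase-field $v\in H^1(\Omega)$ is identified with $(v,v|_\Gamma)\in\mathcal L^2$. The chemical potentials are collected in the pair $m=(\mu,\theta)$.

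Constants $C$ depend only on $\Omega,T,\beta,F,G$ and an upper bound for $E(u_0)$. Any further dependence is shown by a subscript. Thus $C$ is independent of $L$, and $\kappa$ enters only through the initial energy, as it does in [6].

**Assumptions.**

**(A1)** $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain, and $T>0$.

**(A2)** $\kappa\ge0$ and $\beta\ne0$.

**(A3)** $F=F_1+F_2$ and $G=G_1+G_2$ are non-negative, and all four summands are $C^1$. The functions $F_1,G_1$ are convex, and $F_2',G_2'$ are Lipschitz with constant $\lambda$. For some $p,q\ge2$ and $c>0$,

$$\begin{aligned}F(s)&\ge c|s|^p-C, & |F'(s)|&\le C(1+|s|^{p-1}),\\ G(s)&\ge c|s|^q-C, & |G'(s)|&\le C(1+|s|^{q-1}).\end{aligned}$$

**(A4)** (Used only for higher regularity.) $\Omega$ is of class $C^3$, $p\le4$, and $0\le F_1''(s)\le C(1+|s|^{p-2})$. Moreover, $0\le G_1''(s)\le C(1+|s|^{q-2})$ if $\kappa>0$, and $0\le G_1''\le C$ if $\kappa=0$.

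Each of these follows from the assumption of the same name in [6].

**Preliminaries.**

**(P1) Phase-fields.** Let $\mathcal V^\kappa$ consist of all $v\in H^1(\Omega)$, with the additional requirement $v|_\Gamma\in H^1(\Gamma)$ if $\kappa>0$. Its norm is given by

$$\|v\|_\kappa^2:=\|v\|^2+\|\nabla v\|_\Omega^2+\kappa\|\nabla_\Gamma v\|_\Gamma^2 .$$

By (A3), the elements of finite energy form the separable reflexive Banach space

$$X:=\{v\in\mathcal V^\kappa: v\in L^p(\Omega),\ v|_\Gamma\in L^q(\Gamma)\},$$

and

$$\|v\|_\kappa^2+\|v\|_{L^p(\Omega)}^p+\|v\|_{L^q(\Gamma)}^q\le C(1+E(v)).\tag{2.1}$$

For $v,\eta\in X$ set

$$\langle E'(v),\eta\rangle:=\int_\Omega\nabla v\cdot\nabla\eta+F'(v)\eta\,dx+\int_\Gamma\kappa\nabla_\Gamma v\cdot\nabla_\Gamma\eta+G'(v)\eta\,d\Gamma .$$

The map $E':X\to X'$ is bounded on bounded sets. By dominated convergence, $E$ is $C^1$ with this derivative on each finite-dimensional subspace of $X$.

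**(P2) Chemical potentials.** For $v,w\in\mathcal H^1$ put

$$Dw:=\beta w_\Gamma-w_\Omega|_\Gamma,\qquad a(v,w):=\int_\Omega\nabla v_\Omega\cdot\nabla w_\Omega\,dx+\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma w_\Gamma\,d\Gamma .$$

The three models correspond to the following spaces and bilinear forms:

$$\begin{aligned}
W_L&:=\mathcal H^1, & a_L(v,w)&:=a(v,w)+\tfrac1L\textstyle\int_\Gamma Dv\,Dw\,d\Gamma\qquad(0<L<\infty),\\
W_\infty&:=\mathcal H^1, & a_\infty&:=a,\\
W_0&:=\{w\in\mathcal H^1:Dw=0\}, & a_0&:=a .
\end{aligned}$$

We write $[w]^2:=a(w,w)$ and $[w]_L^2:=a_L(w,w)$, so that $[w]\le[w]_L$.

For fixed $\gamma\neq0$, an element of $\mathcal L^2$ that is orthogonal to $(\gamma\phi,\phi|_\Gamma)$ for all $\phi\in C^\infty(\overline\Omega)$ must vanish, as one sees by first taking $\phi$ with compact support. Hence $X$ and every $W_L$ are dense in $\mathcal L^2$, and we may regard $\mathcal L^2\subset W_L'$.

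Fix $\zeta_0\in C_c^\infty(\Omega)$ with integral one. For each of the components $\Gamma_1,\dots,\Gamma_k$ of $\Gamma$, fix $\zeta_i\in C^\infty(\overline\Omega)$ equal to $1$ on $\Gamma_i$ and to $0$ on $\Gamma\setminus\Gamma_i$. Then $\sum_i|(\cdot,\zeta_i)|$ is a norm on the finite-dimensional space of locally constant pairs. The Poincaré inequalities on $\Omega$ and on the $\Gamma_i$ therefore give

$$\|w\|_{\mathcal H^1}\le C\Big([w]+\sum_{i=0}^k|(w,\zeta_i)|\Big).\tag{2.2}$$

Since $\nabla_\Gamma\zeta_i=0$, we also have, by (A3) and (2.1),

$$|\langle E'(v),\zeta_i\rangle|\le C(1+E(v))\qquad(v\in X).\tag{2.3}$$

**(P3) Scalar elliptic estimates.** Let $v\in H^1(\Omega)$ with $\Delta v\in L^2(\Omega)$, so that $\partial_{\mathbf n}v\in H^{-1/2}(\Gamma)$ is defined by Green's formula. Let $z\in H^1(\Gamma)$. Each estimate below includes the assertion that its left side is finite if its right side is.

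On a Lipschitz domain, the Rellich–Nečas estimate [12, Theorem 4.24] states that

$$\|\partial_{\mathbf n}v\|_\Gamma\le C\big(\|\Delta v\|_\Omega+\|v\|_{H^1(\Omega)}+\|v\|_{H^1(\Gamma)}\big).\tag{2.4}$$

On a $C^3$ domain, for $s\in\{0,\frac12,1\}$,

$$\|v\|_{H^{2+s}(\Omega)}\le C\big(\|\Delta v\|_{H^s(\Omega)}+\|v\|_{H^{3/2+s}(\Gamma)}\big),\tag{2.5a}$$

$$\|v\|_{H^{2+s}(\Omega)}\le C\big(\|\Delta v\|_{H^s(\Omega)}+\|\partial_{\mathbf n}v\|_{H^{1/2+s}(\Gamma)}+\|v\|_{H^1(\Omega)}\big),\tag{2.5b}$$

$$\|z\|_{H^{2+s}(\Gamma)}\le C\big(\|\Delta_\Gamma z\|_{H^s(\Gamma)}+\|z\|_{H^1(\Gamma)}\big).\tag{2.5c}$$

For $s=0,1$ these are the classical boundary and interior estimates [12, Chapter 4], the latter applied in charts of $\Gamma$. The case $s=\frac12$ follows by interpolating the solution operators.

The next two lemmas are proved in the Appendix. Both assume (A1)–(A3).

**Lemma 2.1.** *If $v_1,v_2\in X$ and $v_1-v_2=\Delta Z_\Omega$ in $\Omega$ for some $Z\in\mathcal H^1$, then*

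$$\tfrac12\|v_1-v_2\|_\kappa^2\le\langle E'(v_1)-E'(v_2),v_1-v_2\rangle+C[Z]^2 .$$

**Lemma 2.2.** *Let $u_n:[0,T]\to X$ satisfy $E(u_n(t))\le C$ and $\|u_n(t)-u_n(s)\|_{H^{-1}(\Omega)}\le C|t-s|^{1/2}$ for all $n,s,t$. Then a subsequence converges to some $u$, strongly in $C([0,T];\mathcal L^2)$ and weakly-star in $L^\infty(0,T;X)$. Along it, for every $t$,*

$$E(u(t))\le\liminf_{n\to\infty} E(u_n(t)),\qquad E'(u_n(t))\rightharpoonup E'(u(t))\ \text{ in }X'.$$

## 3 Well-posedness

### 3.1 Weak well-posedness of the three models

**Theorem 3.1 (Weak well-posedness).** *Assume (A1)–(A3) and let $L\in[0,\infty]$. Let $u_0\in\mathcal V^\kappa$ with $F(u_0)\in L^1(\Omega)$ and $G(u_0)\in L^1(\Gamma)$, that is, $u_0\in X$. There is exactly one pair $(u,m)$ satisfying (i) and (ii).*

*(i) $u\in C([0,T];\mathcal L^2)\cap L^\infty(0,T;X)\cap H^1(0,T;W_L')$ and $m=(\mu,\theta)\in L^2(0,T;W_L)$.*

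*(ii) $u(0)=u_0$ and, almost everywhere in $(0,T)$,*

$$\langle\partial_tu,w\rangle+a_L(m,w)=0,\tag{3.1a}$$

$$(m,\eta)=\langle E'(u),\eta\rangle\tag{3.1b}$$

*for all $w\in W_L$ and all $\eta\in\mathcal V^\kappa$ that are bounded in $\Omega$ and on $\Gamma$.*

*This pair has the following further properties.*

*(iii) The mass $\beta\int_\Omega u\,dx+\int_\Gamma u\,d\Gamma$ is constant. If $L=\infty$, each of the two integrals is constant. For all $t\in[0,T]$,*

$$E(u(t))+\int_0^t[m]_L^2\,ds\le E(u_0).\tag{3.2}$$

*(iv) If $L>0$, then $u\in C^{0,1/2}([0,T];(\mathcal H^1)')$ and $u\in C^{0,1/4}([0,T];L^2(\Omega))$. If also $\kappa>0$, then $u|_{\Sigma_T}\in C^{0,1/4}([0,T];L^2(\Gamma))$.*

*(v) Under (A4), $\|u\|_{L^2(0,T;\mathcal R^\kappa)}\le C_\kappa$, where $\mathcal R^\kappa:=\mathcal H^3$ for $\kappa>0$ and $\mathcal R^0:=H^{5/2}(\Omega)\times H^2(\Gamma)$.*

For $L>0$, the choices $w=(\phi,0)$ and $w=(0,z)$ split (3.1a) into the bulk and surface equations of [6]. For $L=0$, the elements of $W_0$ are the pairs $(\beta\phi,\phi|_\Gamma)$ with $\phi\in\mathcal V^1$, and (3.1a) is the weak GMS equation used there. So the theorem contains [6, Theorem 3.1] and also covers both limit models.

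We mostly use (3.1a) in its integrated form

$$(u(t)-u(s),w)+a_L\Big(\int_s^tm\,d\tau,\,w\Big)=0\qquad(w\in W_L).\tag{3.3}$$

The test functions $w=(\phi,0)$ with $\phi\in H^1_0(\Omega)$ are admissible for every $L$. They show that

$$u(t)-u(s)=\Delta\int_s^t\mu\,d\tau\ \text{ in }\Omega,\qquad\|u(t)-u(s)\|_{H^{-1}(\Omega)}\le|t-s|^{1/2}\|\nabla\mu\|_{L^2(Q_T)}.\tag{3.4}$$

**Proof.**

*Step 1: The potentials of least dissipation.* Choose finite-dimensional subspaces $X_1\subset X_2\subset\dots$ of $X$ that contain $u_0,\zeta_0,\dots,\zeta_k$ and have dense union. Let $P_n$ be the $\mathcal L^2$-orthogonal projection onto $X_n$. Since $W_L$ is dense in $\mathcal L^2$, we have $P_nW_L=X_n$.

By (2.2), the inner product $a_L(v,w)+(P_nv,P_nw)$ induces an equivalent norm on $W_L$. The orthogonal complement of $W_L\cap\ker P_n$ for this inner product is mapped bijectively onto $X_n$ by $P_n$. Let $R_n:X_n\to W_L$ be the inverse map. It is linear, and

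$$P_nR_ng=g,\qquad a_L(R_ng,w)=0\quad\text{for all }w\in W_L\cap\ker P_n .$$

In particular, $R_ng$ minimises $[w]_L$ among all $w\in W_L$ with $P_nw=g$.

Define $A_n:X_n\to X_n$ by $(A_ng,h)=a_L(R_ng,R_nh)$ for $g,h\in X_n$. For every $w\in W_L$ we have $w-R_nP_nw\in\ker P_n$, and therefore

$$a_L(R_ng,w)=a_L(R_ng,R_nP_nw)=(A_ng,P_nw)=(A_ng,w).\tag{3.5}$$

*Step 2: An ordinary differential equation.* Let $g_n:X_n\to X_n$ be the gradient of $E|_{X_n}$ with respect to $(\cdot,\cdot)$. It is continuous, so Peano's theorem provides a maximally extended $C^1$ solution of

$$u_n'=-A_ng_n(u_n),\qquad u_n(0)=u_0 .$$

Put $m_n:=R_ng_n(u_n)$. By (3.5) and $P_nm_n=g_n(u_n)$,

$$(u_n',w)+a_L(m_n,w)=0\quad(w\in W_L),\qquad(m_n,\eta)=\langle E'(u_n),\eta\rangle\quad(\eta\in X_n).\tag{3.6}$$

Taking $w=m_n$ and $\eta=u_n'$ gives

$$E(u_n(t))+\int_0^t[m_n]_L^2\,ds=E(u_0).\tag{3.7}$$

By (2.1), $u_n$ stays bounded and so exists for all $t\ge0$. Taking $\eta=\zeta_i$ and using (2.2) and (2.3), we get

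$$\|m_n(t)\|_{\mathcal H^1}\le C(1+[m_n(t)]),\qquad\text{hence}\qquad\|m_n\|_{L^2(0,T;\mathcal H^1)}\le C.\tag{3.8}$$

*Step 3: Passage to the limit.* By (3.6), the pair $(u_n,m_n)$ satisfies (3.3), and hence (3.4). Together with (3.7), this shows that Lemma 2.2 applies. Along a subsequence, $u_n\to u$ in the sense of that lemma and $m_n\rightharpoonup m$ in $L^2(0,T;W_L)$.

The initial condition and the linear identity (3.3) pass to the limit. This gives $u\in H^1(0,T;W_L')$ and (3.1a).

For $\eta\in\bigcup_jX_j$, the functions $\langle E'(u_n),\eta\rangle$ converge pointwise and boundedly to $\langle E'(u),\eta\rangle$, while $(m_n,\eta)\rightharpoonup(m,\eta)$ in $L^2(0,T)$. Using a countable dense set of such $\eta$, we obtain (3.1b) for almost every $t$ and all $\eta\in X$. Finally, (3.2) follows from (3.7) by lower semicontinuity.

*Step 4: Mass conservation and Hölder continuity.* The conservation laws are (3.3) with $w=(\beta,1)$, and with $w=(1,0)$ and $w=(0,1)$ if $L=\infty$. For $L>0$, (3.2) and (3.3) give

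$$|(u(t)-u(s),w)|\le C_L|t-s|^{1/2}\|w\|_{\mathcal H^1}\qquad(w\in\mathcal H^1).$$

This is the first claim of (iv). For the others, put $v=u(t)-u(s)$ and take $w=(v,0)$ or, if $\kappa>0$, $w=(0,v|_\Gamma)$. These test functions are bounded in $\mathcal H^1$ by (2.1).

*Step 5: Uniqueness.* The truncations $\max\{-N,\min\{\eta,N\}\}$ of any $\eta\in X$ converge to $\eta$ in $X$. So every pair with (i) and (ii) satisfies (3.1b) for all $\eta\in X$.

Let $(\hat u,\hat m)$ be the difference of two such pairs and put $M(t):=\int_0^t\hat m\,ds$. By (3.3), $(\hat u,w)+a_L(M,w)=0$ for all $w\in W_L$. Hence $\hat u=\Delta M_\Omega$ and $(\hat u,\hat m)=-\frac12\frac d{dt}[M]_L^2$. Lemma 2.1 and (3.1b) now yield

$$\frac d{dt}[M]_L^2+\|\hat u\|_\kappa^2\le C[M]_L^2 .\tag{3.9}$$

As $M(0)=0$, Gronwall's lemma gives $\hat u=0$. By (3.1b), $\hat m$ is then orthogonal to $X$, so $\hat m=0$.

*Step 6: Higher regularity.* Assume (A4), and fix a time at which (3.1b) holds. Put $r:=1+\|m\|_{\mathcal H^1}$, $f:=\mu-F'(u)$ and $g:=\theta-G'(u)$. By (3.8) it suffices to show $\|u\|_{\mathcal R^\kappa}\le C_\kappa r$.

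The energy bounds $u$ in $L^6(\Omega)$. If $\kappa>0$, it also bounds $u$ in $L^\rho(\Gamma)$ for every $\rho<\infty$. If $\kappa=0$, then $G'$ is Lipschitz. In both cases $\|(f,g)\|\le C_\kappa r$, and (3.1b) says that, weakly,

$$-\Delta u=f\ \text{ in }\Omega,\qquad-\kappa\Delta_\Gamma u+\partial_{\mathbf n}u=g\ \text{ on }\Gamma .$$

We first show that $\|u\|_{H^2(\Omega)}\le C_\kappa r$. For $\kappa>0$, apply (2.4), then (2.5c) and (2.5a) with $s=0$. For $\kappa=0$, we have $\|g\|_{H^{1/2}(\Gamma)}\le Cr$ because $G'$ is Lipschitz, and (2.5b) applies with $s=0$.

The chain rule and Hölder's inequality now give

$$\|\nabla F'(u)\|_\Omega\le C\|1+u^2\|_{L^3(\Omega)}\|\nabla u\|_{L^6(\Omega)},\qquad\|\nabla_\Gamma G'(u)\|_\Gamma\le C_\kappa\|\nabla_\Gamma u\|_{L^4(\Gamma)} .$$

Both right sides are at most $C_\kappa\|u\|_{H^2(\Omega)}$, so $\|(f,g)\|_{\mathcal H^1}\le C_\kappa r$.

If $\kappa=0$, then (2.5b) with $s=\frac12$ and the trace theorem finish the proof. If $\kappa>0$, then the trace theorem, (2.5c) and (2.5a) give successively

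$$\partial_{\mathbf n}u\in H^{1/2}(\Gamma),\quad u|_\Gamma\in H^{5/2}(\Gamma),\quad u\in H^3(\Omega),\quad\partial_{\mathbf n}u\in H^1(\Gamma),\quad u|_\Gamma\in H^3(\Gamma),$$

each with norm at most $C_\kappa r$. ∎

### 3.2 Strong solutions

**Theorem 3.2.** *Assume (A1)–(A4) and $0<L<\infty$. Let $u_0\in H^3(\Omega)$, with $u_0|_\Gamma\in H^3(\Gamma)$ if $\kappa>0$. Then the weak solution satisfies*

$$u\in H^1(0,T;\mathcal V^\kappa),\qquad m\in L^\infty(0,T;\mathcal H^1)\cap L^2(0,T;\mathcal H^2),\qquad\partial_{\mathbf n}\mu=\tfrac1LDm\in L^2(\Sigma_T).$$

**Proof.** The pair

$$m^0:=\big(-\Delta u_0+F'(u_0),\ -\kappa\Delta_\Gamma u_0+\partial_{\mathbf n}u_0+G'(u_0)\big)$$

lies in $\mathcal H^1$, and $P_nm^0=g_n(u_0)$ by Green's formula. The minimising property of $R_n$ thus gives $[m_n(0)]_L\le[m^0]_L$.

For $h>0$ put $\hat u(t):=u_n(t+h)-u_n(t)$ and $M(t):=\int_t^{t+h}m_n\,ds$. Then $(\hat u,w)+a_L(M,w)=0$ for all $w\in W_L$, and $\eta=\hat u$ is admissible in (3.6). So (3.9) holds for this pair too. Apply Gronwall's lemma, divide by $h^2$ and let $h\to0$:

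$$\sup_{[0,T]}[m_n]_L^2+\int_0^T\|u_n'\|_\kappa^2\,dt\le C[m_n(0)]_L^2\le C[m^0]_L^2 .$$

In view of (3.8), the limit satisfies $u\in H^1(0,T;\mathcal V^\kappa)$ and $m\in L^\infty(0,T;\mathcal H^1)$. Equation (3.1a) now reads

$$\Delta\mu=\partial_tu,\qquad\partial_{\mathbf n}\mu=\tfrac1LDm,\qquad\Delta_\Gamma\theta=\partial_tu+\tfrac\beta LDm .$$

Since $Dm\in L^2(0,T;H^{1/2}(\Gamma))$, the estimates (2.5b) and (2.5c) give $m\in L^2(0,T;\mathcal H^2)$. ∎

## 4 Asymptotic limits

In this section we assume (A1)–(A3) and fix $u_0\in X$. For $L\in[0,\infty]$, let $(u^L,m^L)$ be the solution from Theorem 3.1.

**Uniform estimates.** By (2.1), (3.2) and (3.8), for $0<L<\infty$,

$$\sup_{[0,T]}\|u^L\|_\kappa+\|m^L\|_{L^2(0,T;\mathcal H^1)}\le C,\qquad\|Dm^L\|_{L^2(\Sigma_T)}\le C\min\{1,\sqrt L\}.\tag{4.1}$$

The first bound also holds for $L\in\{0,\infty\}$. We shall prove that, as $L\to\ell\in\{0,\infty\}$,

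$$\begin{aligned}
u^L&\to u^\ell&&\text{strongly in }C([0,T];\mathcal L^2),\ \text{weakly-star in }L^\infty(0,T;X),\\
&&&\text{weakly in }H^1(0,T;W_\ell'),\ \text{and under (A4) weakly in }L^2(0,T;\mathcal R^\kappa),\\
m^L&\to m^\ell&&\text{weakly in }L^2(0,T;\mathcal H^1).
\end{aligned}\tag{4.2}$$

For this it is enough to show $u^L\to u^\ell$ in $L^2(0,T;\mathcal L^2)$. Indeed, by (3.2) and (3.4), Lemma 2.2 applies along every sequence $L\to\ell$, and the limit can then only be $u^\ell$. This gives the first line. By the same lemma and (3.1b), every weak cluster point $m$ of $m^L$ satisfies $(m,\eta)=\langle E'(u^\ell),\eta\rangle$ for $\eta\in X$, so $m=m^\ell$. The second line follows from boundedness. Here we use Theorem 3.1(v), and the estimate $|\langle\partial_tu^L,w\rangle|\le C\|m^L\|_{\mathcal H^1}\|w\|_{\mathcal H^1}$, which holds whenever $L\ge1$ or $w\in W_0$.

In both proofs below we write

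$$\hat u:=u^L-u^\ell,\qquad\hat m:=m^L-m^\ell,\qquad M(t):=\int_0^t\hat m\,ds .$$

### 4.1 The limit $L\to\infty$: the LW model

Let $j^L:=\frac1L(\beta\theta^L-\mu^L)$ be the mass flux. Under the hypotheses of Theorem 3.2, it equals $\partial_{\mathbf n}\mu^L$ almost everywhere on $\Sigma_T$.

**Theorem 4.1.** *The convergences (4.2) hold with $\ell=\infty$. For $0<L<\infty$,*

$$\|u^L-u^\infty\|_{L^2(0,T;\mathcal V^\kappa)}\le\frac C{\sqrt L},\qquad\|j^L\|_{L^2(\Sigma_T)}+\sup_{t\le T}\Big\|\int_0^tj^L\,ds\Big\|_\Gamma\le C\min\Big\{\frac1{\sqrt L},\frac1L\Big\}.$$

*If $\kappa>0$, then also $\|u^L-u^\infty\|_{L^\infty(0,T;\mathcal L^2)}\le C_\kappa L^{-1/4}$.*

**Proof.** The bounds on $j^L$ and on $J(t):=\int_0^tj^L\,ds$ follow from (4.1). Subtracting the identities (3.3) for the two solutions gives

$$(\hat u,w)+a(M,w)=-\int_\Gamma J\,Dw\,d\Gamma\qquad(w\in\mathcal H^1).\tag{4.3}$$

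In particular, $\hat u=\Delta M_\Omega$. We take $w=\hat m$ and use Lemma 2.1:

$$\frac d{dt}[M]^2+\|\hat u\|_\kappa^2\le C[M]^2+\frac CL\|\hat m\|_{\mathcal H^1}.$$

By Gronwall's lemma and (4.1),

$$\sup_{[0,T]}[M]^2+\int_0^T\|\hat u\|_\kappa^2\,dt\le\frac CL .$$

This proves the first rate, and with it (4.2). If $\kappa>0$, then $\|\hat u\|_{\mathcal H^1}\le C_\kappa$. Taking $w=\hat u$ in (4.3) gives $\|\hat u\|^2\le C_\kappa([M]+\|J\|_\Gamma)\le C_\kappa L^{-1/2}$. ∎

### 4.2 The limit $L\to0$: the GMS model

**Theorem 4.2.** *The convergences (4.2) hold with $\ell=0$. For $0<L<\infty$,*

$$\|u^L-u^0\|_{L^2(0,T;\mathcal V^\kappa)}+\|\beta\theta^L-\mu^L\|_{L^2(\Sigma_T)}\le C\sqrt L,\qquad\sup_{t\le T}\Big\|\int_0^t(\beta\theta^L-\mu^L)\,ds\Big\|_\Gamma\le CL .$$

*If $\kappa>0$ and $\beta>0$, then also $\|u^L-u^0\|_{L^\infty(0,T;\mathcal L^2)}\le C_\kappa L^{1/4}$.*

Here $(u^0,m^0)$ denotes the GMS solution. The two mass balances have only the test space $W_0$ in common, so we measure the error by the projection of $M$ onto $W_0$. This is what makes strong solutions unnecessary.

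**Proof.**

*Step 1: Projection onto $W_0$.* On $\{w\in W_0:\int_\Omega w_\Omega\,dx=0\}$, the seminorm $[\cdot]$ is equivalent to the $\mathcal H^1$-norm, by the Poincaré and trace inequalities in $\Omega$. This subspace and the constant pair $(\beta,1)$ span $W_0$. The Riesz theorem thus yields a linear map $\Pi:\mathcal H^1\to W_0$ with

$$a(\Pi Y,w)=a(Y,w)\quad(w\in W_0),\qquad\|\Pi Y\|_{\mathcal H^1}\le C[\Pi Y]\le C[Y].$$

Suppose that $v\in\mathcal L^2$ and $Y\in\mathcal H^1$ satisfy $(v,w)+a(Y,w)=0$ for all $w\in W_0$. Then the same holds with $Z:=\Pi Y$ in place of $Y$, and so $v_\Omega=\Delta Z_\Omega$. Since $Z_\Omega|_\Gamma=\beta Z_\Gamma\in H^1(\Gamma)$, estimate (2.4) gives $\|\partial_{\mathbf n}Z_\Omega\|_\Gamma\le C(\|v\|+[Z])$. Moreover,

$$(v,w)+a(Z,w)=-\int_\Gamma\partial_{\mathbf n}Z_\Omega\,Dw\,d\Gamma\qquad(w\in\mathcal H^1).$$

Indeed, both sides vanish on $W_0$, and they agree on $H^1(\Omega)\times\{0\}$ by Green's formula. These two spaces span $\mathcal H^1$, because every element of $H^1(\Gamma)$ is a trace. Consequently,

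$$|(v,w)+a(Z,w)|\le C(\|v\|+[Z])\,\|Dw\|_\Gamma\qquad(w\in\mathcal H^1).\tag{4.4}$$

*Step 2: Rates for the phase-field.* By (3.3), Step 1 applies to $v=\hat u(t)$ and $Y=M(t)$. With $Z:=\Pi M$ we have

$$a(Z,\hat m)=a(Z,\Pi\hat m)=\tfrac12\tfrac d{dt}[Z]^2,\qquad D\hat m=Dm^L .$$

Lemma 2.1 and (4.4) with $w=\hat m$ give

$$\frac12\frac d{dt}[Z]^2+\frac12\|\hat u\|_\kappa^2\le(\hat u,\hat m)+a(Z,\hat m)+C[Z]^2\le C(\|\hat u\|+[Z])\|Dm^L\|_\Gamma+C[Z]^2 .$$

By Young's inequality, Gronwall's lemma and (4.1),

$$\sup_{[0,T]}[Z]^2+\int_0^T\|\hat u\|_\kappa^2\,dt\le C\|Dm^L\|_{L^2(\Sigma_T)}^2\le CL .$$

This proves the first estimate, and with it (4.2). If $\kappa,\beta>0$, then $w:=(\beta\hat u,\hat u|_\Gamma)\in W_0$ and $[w]\le C_\kappa$. Hence

$$\beta\|\hat u\|_\Omega^2+\|\hat u\|_\Gamma^2=(\hat u,w)=-a(Z,w)\le C_\kappa\sqrt L .$$

*Step 3: Rate for the time integral.* By (3.3), Step 1 also applies to $v=u^L(t)-u_0$ and $Y=\int_0^tm^L\,ds$, and $\|v\|+[\Pi Y]\le C$ by (4.1). Test (3.3) with $w=Y-\Pi Y$, for which $Dw=DY$. By (4.4),

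$$[w]^2+\frac1L\|DY\|_\Gamma^2=-(v,w)-a(\Pi Y,w)\le C\|DY\|_\Gamma .$$

Hence $\|DY\|_\Gamma\le CL$, which is the remaining assertion. ∎

## 5 Appendix

Both lemmas rest on an inequality of Ehrling type: for every $\alpha>0$,

$$\|v\|^2\le\alpha\|\nabla v\|_\Omega^2+C_\alpha\|v\|_{H^{-1}(\Omega)}^2\qquad(v\in H^1(\Omega)).\tag{5.1}$$

If it failed, there would be a sequence bounded in $H^1(\Omega)$ with $\|v_j\|=1$ and $v_j\to0$ in $H^{-1}(\Omega)$. Then $v_j\rightharpoonup0$ in $H^1(\Omega)$, which contradicts the compactness of $H^1(\Omega)\hookrightarrow\mathcal L^2$.

**Proof of Lemma 2.1.** Put $v=v_1-v_2$. Since $F_1'$ and $G_1'$ are monotone and $F_2'$ and $G_2'$ are Lipschitz,

$$\langle E'(v_1)-E'(v_2),v\rangle\ge\|v\|_\kappa^2-(1+\lambda)\|v\|^2 .$$

Now use (5.1) with $\alpha=1/(2+2\lambda)$, together with $\|v\|_{H^{-1}(\Omega)}\le\|\nabla Z_\Omega\|_\Omega\le[Z]$. ∎

**Proof of Lemma 2.2.** By (2.1), the values $u_n(t)$ lie in a bounded subset of $X$, which is relatively compact in $\mathcal L^2$. By (5.1), $\|u_n(t)-u_n(s)\|^2\le C\alpha+C_\alpha|t-s|$ for every $\alpha>0$, so the sequence is equicontinuous. The Arzelà–Ascoli theorem gives a subsequence converging to some $u$ in $C([0,T];\mathcal L^2)$.

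By reflexivity, $u_n(t)\rightharpoonup u(t)$ in $X$ for every $t$. The functions $u_n$ and $u$ are bounded and weakly continuous in $X$, hence measurable, and dominated convergence gives the weak-star convergence. The inequality for $E$ follows from weak lower semicontinuity of the gradient terms and Fatou's lemma.

Finally, $F'(u_n(t))$ is bounded in $L^{p/(p-1)}(\Omega)$ and converges in measure to $F'(u(t))$. It therefore converges weakly in that space. The same holds for $G'(u_n(t))$ in $L^{q/(q-1)}(\Gamma)$. The remaining terms of $E'$ are linear, so $E'(u_n(t))\rightharpoonup E'(u(t))$. ∎
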